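\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{step}{Step}
\newcommand{\cE}{\mathcal{E}}

\title{A Short Proof that There are Plane Spanners\\ of Maximum Degree 4}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonichon, Kanj, Perkovi\'c, and Xia proved that the complete Euclidean graph on
any finite set of points in the plane contains a plane spanner of maximum degree
at most 4. We give a short, self-contained proof of their theorem, with stretch
factor $75\sqrt2<107$. The spanner is obtained from the four-cone $L_\infty$ Yao
graph by one greedy pass over the edges and one local repair rule. Its stretch
factor follows from three applications of a single inequality.
\end{abstract}

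\section{Introduction}

Let $P$ be a finite set of points in the plane, and let $\cE$ be the complete
graph on $P$, with edges drawn as segments and weighted by Euclidean length. A
subgraph of $\cE$ is a \emph{$t$-spanner} if it joins every two points of $P$ by
a path at most $t$ times as long as the segment between them. We call $t$ the
\emph{stretch factor}. The subgraph is \emph{plane} if its edges meet only at
common endpoints.

Chew~\cite{Che86} showed that plane spanners with constant stretch factor always
exist, and Das and Heffernan~\cite{DH96} showed that maximum degree 3, the least
possible, can be reached if crossings are allowed. The survey of Bose and
Smid~\cite{BS13} asks about the two requirements together: \emph{how small can
the maximum degree of a plane spanner be made?} Table~\ref{ta:related} lists the
successive upper bounds.

\begin{table}[!b]
\centering
\begin{tabular}{lrr}
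{\bf Paper} & $\Delta$ & {\bf Stretch factor bound}\\ \hline
Bose {\it et al.}~\cite{BGS05} & 27 & 8.27\\
Li and Wang~\cite{LW04} & 23 & 6.43\\
Bose {\it et al.}~\cite{BSX09} & 17 & 23.56\\
Kanj and Perkovi\'c~\cite{KP08} & 14 & 2.91\\
Bonichon {\it et al.}~\cite{BGHP10} & 6 & 6\\
Bose {\it et al.}~\cite{BCC12} & 6 & 81.66\\
Bonichon {\it et al.}~\cite{BKPX14} & 4 & 112676\\
Bonichon {\it et al.}~\cite{BKPX15} & 4 & 156.82\\
Kanj {\it et al.}~\cite{KPT16} & 4 & 20\\ \hline
{\bf This paper} & 4 & $75\sqrt2\approx106.07$\\ \hline
\end{tabular}
\caption{Plane spanners of maximum degree at most $\Delta$ (constants rounded).}
\label{ta:related}
\end{table}

Degree 4 was first reached by Bonichon, Kanj, Perkovi\'c, and
Xia~\cite{BKPX14,BKPX15}. They start from the Yao graph $Y_4^\infty$ of Bose
{\it et al.}~\cite{BDD12}, choose special edges called anchors, and settle
conflicts by alternating along chains of weak anchors. This gives a spanner of
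degree 8. They reduce the degree to 4 by alternating along a second kind of
chain and adding shortcuts, while tracking which recursively defined paths each
deletion breaks. Kanj, Perkovi\'c, and T\"urko\u{g}lu~\cite{KPT16} gave the
simplest proof known to us, which also has the best stretch factor. They use the
$TD$-Delaunay triangulation, and they replace missing edges by a recursion of
unbounded depth, which they control with further shortcuts and a theory of
monotone paths.

In this paper we prove the theorem of~\cite{BKPX14} with no chains, no
intermediate spanner of larger degree, and no recursive replacement of edges. We
color the edges of $Y_4^\infty$ red or blue by the sign of their slope and
greedily select at most one edge in each cone. The key choice is to scan \emph{red
edges by $L_\infty$-length and blue edges by $L_1$-length}. These two orders
leave free the cones needed to repair the blue cones, and the red cones need no
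repair. Three classes of edges then have stretch at most 3, 7, and 15, each
bound following from the previous one. The proof uses no outside result, not
even the stretch factor of a Delaunay triangulation. Our constant improves on
those of~\cite{BKPX14,BKPX15}, but not on that of~\cite{KPT16}.

Several ingredients come from earlier work. Fans, canonical edges, their
orientation by $L_1$-distance, and the way we charge edges to cones are
from~\cite{BKPX14}. So is the shortcut, which goes back to~\cite{BGHP10}.
Greedily accepting edges whose two cones are free, and charging repair edges to
empty cones, is the method of Carmi and Chaitman~\cite{CC10} and of Bose
{\it et al.}~\cite{BCC12}. Favoring one color, by retaining its canonical paths
and choosing the other anchors greedily, is an idea of~\cite{KPT16}.

After fixing notation in Section~\ref{se:prelim}, we prove in
Section~\ref{se:yao} what we need about $Y_4^\infty$. Up to a constant, these
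facts are known~\cite{BDD12,BKPX14}. In Section~\ref{se:H} we construct the
spanner and check its degree and planarity, and in Section~\ref{se:stretch} we
bound its stretch factor.

\section{Preliminaries}
\label{se:prelim}

We call the points of $P$ \emph{nodes} and write $d_1$, $d_2$, $d_\infty$ for
the $L_1$-, $L_2$-, and $L_\infty$-distances. \emph{Paths are measured with
$d_1$}: for a graph $G$ on $P$, $\delta_G(u,v)$ is the least total $d_1$-length
of a path from $u$ to $v$ in $G$. Since $d_2\le d_1\le\sqrt2\,d_2$, a graph with
$\delta_G\le c\,d_1$ is a $c\sqrt2$-spanner.

The \emph{cones} of a node $u$ are the four open quadrants with apex $u$. We
choose the directions of the axes so that
\begin{enumerate}[(i)]
\item no line through two nodes is horizontal, vertical, or of slope $\pm1$, and
\item two nodes in the same cone of a node $u$ have different
$L_\infty$-distances from $u$.
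\end{enumerate}
This is possible for every $P$. Condition (i) excludes finitely many directions.
Given (i), a tie in (ii) between vectors $p$ and $q$ from $u$ makes one of
$p\pm q^\perp$ parallel to an axis, where $q^\perp$ is $q$ turned by $90^\circ$.
These vectors are non-zero, because two vectors in one cone are not
perpendicular. So (ii) also excludes only finitely many directions. By (i), two
nodes in the same cone of $u$ have different $L_1$-distances from $u$ as well.

For nodes $u$ and $v$, let $R(u,v)$ be the closed axis-parallel rectangle with
diagonal $uv$. Let $S(u,v)$ be the closed axis-parallel square of side
$d_\infty(u,v)$ that has $u$ as a corner and contains $v$. Either set is
\emph{empty} if it contains no node besides $u$ and $v$.

\section{The Yao graph and its fans}
\label{se:yao}

\begin{step}
\label{st:yao}
In each cone of each node $u$ that contains a node, join $u$ to the
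$L_\infty$-nearest such node $v$, and write $u\to v$.
\end{step}

The resulting undirected graph is $Y_4^\infty$, which we abbreviate to $Y$. We
have $u\to v$ exactly when no node is interior to $S(u,v)$, and then $S(u,v)$ is
empty by (i) and (ii). In particular, $R(u,v)$ is empty for every edge $(u,v)$
of $Y$.

\begin{lemma}
\label{le:yao}
The graph $Y$ is plane, and $\delta_Y(u,v)\le5\,d_1(u,v)$ for all nodes $u,v$.
\end{lemma}

\begin{proof}
No edge passes through a node, because its rectangle is empty. Suppose that
edges $(a,b)$ and $(c,d)$ cross, where $a\to b$ and
$d_\infty(a,b)\ge d_\infty(c,d)$. As $c$ and $d$ lie outside $S(a,b)$, edge
$(c,d)$ meets this square in a chord too short to join opposite sides. The chord
therefore cuts off a corner triangle, which lies in $R(c,d)$. Edge $(a,b)$ lies
in the square and crosses the chord, so $a$ or $b$ is in the triangle. This
contradicts the emptiness of $R(c,d)$.

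For the second statement, let $h$ denote height above a fixed horizontal line.
We claim the following.
\begin{quote}
Let $a,b$ be nodes at horizontal distance $w$ with $0\le h(a)<h(b)\le w$.
Suppose that no node in the open vertical strip between them has height in
$(0,h(b)]$. Then $\delta_Y(a,b)\le5w-h(a)-h(b)$.
\end{quote}
We use induction on $w$. If $a\to b$, this edge has length $w+h(b)-h(a)$, which
is within the bound. Otherwise $S(a,b)$ has a node in its interior. So the strip
has a lowest node $c$ of positive height, and $h(b)<h(c)<h(a)+w\le2w$. The open
box formed by the strip between heights $0$ and $h(c)$ contains no node. For
$p\in\{a,b\}$, let $w_p$ be the horizontal distance from $p$ to $c$, so that
$w_a+w_b=w$.
\begin{itemize}
\item If $h(c)\le w_p$, induction gives $\delta_Y(p,c)\le5w_p-h(p)-h(c)$.
\item If $h(c)>w_p$, then
$d_\infty(p,c)=\max\{w_p,h(c)-h(p)\}\le\min\{w,h(c)\}$. So a square of side
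$d_\infty(p,c)$ fits into the top corner of the box on the side of $p$. This
square is $S(p,c)$ or $S(c,p)$. Hence $(p,c)$ is an edge, of length
$w_p-h(p)+h(c)$.
\end{itemize}
Add the bounds for $a$ and $b$. If both come from the second case, use
$2h(c)\le4w$. Otherwise the terms $\pm h(c)$ have sum at most $0$. This proves
the claim.

If $R(u,v)$ is empty, exchange the axes if necessary so that it is wider than it
is tall, and apply the claim with the line through its bottom side. If $R(u,v)$
contains a third node $z$, then $d_1(u,v)=d_1(u,z)+d_1(z,v)$, and we use
induction on $d_1(u,v)$.
\end{proof}

An edge is \emph{red} if its slope is positive and \emph{blue} otherwise. Each
edge lies in one cone of each of its endpoints, and all edges in a cone have the
same color. An edge of $Y$ is \emph{single at} its endpoint $v$ if no other edge
of $Y$ incident to $v$ lies in the same cone of $v$.

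The neighbors $v_1,\dots,v_k$ of $u$ in one of its cones, in angular order, form
a \emph{fan} of $u$. Because the rectangles $R(u,v_l)$ are empty, a fan is a
staircase: one coordinate increases along it and the other decreases. Thus $d_1$
is additive along a fan, and the segments $(v_l,v_{l+1})$ have the color
opposite to that of the edges $(u,v_l)$. We call these segments the
\emph{canonical edges} of $u$. Part (a) below shows that they belong to $Y$.

\begin{lemma}
\label{le:fan}
For every fan $v_1,\dots,v_k$ of a node $u$:
\begin{enumerate}[(a)]
\item If $s$ and $t$ are consecutive in the fan and $d_1(u,s)<d_1(u,t)$, then
$s\to t$ and triangle $ust$ is a face of $Y$.
\item If $1<l<k$, then $(u,v_l)$ is single at $v_l$.
\item If a canonical edge $(p,q)$ of $u$ is not single at $q$, then it is single
at $p$, node $p$ is first or last in its fan of $q$, and $(p,q)$ is canonical
for no node other than $u$.
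\end{enumerate}
\end{lemma}

\begin{proof}
For part {\em (a)}, we may assume that $u$ is the origin, that $0<t_x<s_x$, and
that $0<s_y<t_y$ (see Figure~\ref{fi:fan}-(a)). We first show that the box
$B=(0,s_x)\times(0,t_y)$ contains no node. Otherwise choose a node $z\in B$
minimizing $z_x+z_y$, so that $R(u,z)$ is empty. Since $R(u,s)$ and $R(u,t)$ are
empty, $z_y>s_y$ and $z_x>t_x$, so $z$ lies angularly between $s$ and $t$.
Suppose that $z_x>z_y$; the other case is symmetric, with $t$ in place of $s$.
Then $z$ is $L_\infty$-nearer to $u$ than $s$ is, so edge $(u,s)$ must come from
$s\to u$. Hence $S(s,u)=[0,s_x]\times[s_y-s_x,s_y]$ is empty. The square
$S(z,u)=[0,z_x]\times[z_y-z_x,z_y]$ lies in $R(u,z)\cup S(s,u)$, so $z\to u$.
This is impossible, as $s$ and $t$ are consecutive.

Now $d_1(u,s)<d_1(u,t)$ says that $m=t_y-s_y$ exceeds $s_x-t_x$, so
$S(s,t)=[s_x-m,s_x]\times[s_y,t_y]$. Suppose that a node $z$ is interior to this
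square. Since $z\notin B$, we have $s_x-m<z_x\le0$, and so $s_x<t_y$. Then $s$
is $L_\infty$-nearer to $u$ than $t$ is, which forces $t\to u$. But
$S(t,u)=[t_x-t_y,t_x]\times[0,t_y]$ contains $z$, because $t_x-t_y<s_x-m$. This
contradiction shows that $s\to t$. Triangle $ust$ lies in the closure of $B$, so
it contains no other node and is a face.

For the other two parts we use the following fact.
\begin{quote}
$(*)$ If an edge $(p,q)$ shares its cone at $p$ with an edge $e$ and its cone at
$q$ with an edge $f$, then $e$ and $f$ lie on opposite sides of the line $pq$.
\end{quote}
Indeed, otherwise both enter the same triangular half of the empty rectangle
$R(p,q)$. Each leaves the triangle through the side opposite its starting
vertex, so the two cross.

Part {\em (b)} follows, since $(u,v_l)$ shares its cone at $u$ with edges on
both sides.

For part {\em (c)}, note that $(p,u)$ and $(q,u)$ differ in color from $(p,q)$.
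So, on the side of line $pq$ containing $u$, an edge sharing a cone with $(p,q)$
would enter the face $upq$, and there is no such edge. Hence $p$ is first or
last in its fan of $q$, and the other edges of that cone of $q$ lie on the far
side. By $(*)$, $(p,q)$ is single at $p$. A second node with canonical edge
$(p,q)$ would give a face on the far side, which would exclude those other edges
in the same way.
\end{proof}

\begin{figure}
\centering
\begin{tikzpicture}[dot/.style={fill,circle,inner sep=1.4pt}]
\fill[black!8] (0,0) rectangle (2.6,2.8);
\draw (0,3.1)--(0,0)--(3.1,0);
\draw[dashed] (0.4,0.6) rectangle (2.6,2.8);
\node[dot,label=225:$u$] (u) at (0,0) {};
\node[dot,label=0:$s$] (s) at (2.6,0.6) {};
\node[dot,label=90:$t$] (t) at (1.2,2.8) {};
\draw[thick,red] (s)--(u)--(t);
\draw[thick,blue,->] (s)--(t);
\node at (1.5,-0.6) {(a)};
\begin{scope}[xshift=9cm]
\draw (0,3.1)--(0,0)--(-3.8,0);
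\node[dot,label=315:$u$] (o) at (0,0) {};
\node[dot,label=90:$v'$] (a) at (-0.4,2.2) {};
\node[dot,label=90:$s$] (b) at (-1.2,1.9) {};
\node[dot,label=135:$t$] (c) at (-2.2,1.6) {};
\node[dot,label=135:$s'$] (d) at (-2.5,0.7) {};
\node[dot,label=135:$v$] (e) at (-3.4,0.3) {};
\foreach \n in {b,c,d,e} \draw[blue,dotted] (o)--(\n);
\draw[very thick,blue] (o)--(a);
\draw[very thick,red,->] (a)--(b);
\draw[very thick,red,->] (d)--(e);
\draw[red,dotted,->] (b)--(c);
\draw[red,dotted,->] (d)--(c);
\draw[very thick] (b)--(d);
\node at (-1.9,-0.6) {(b)};
\end{scope}
\end{tikzpicture}
\caption{(a) The box $B$ (shaded) and the square $S(s,t)$ (dashed).
(b) Step~\ref{st:repair} in a blue cone with anchor $(u,v')$, when no canonical
edge is an anchor. Thick edges are in $H$, and $(s,s')$ is a shortcut.}
\label{fi:fan}
\end{figure}

\section{A plane graph of maximum degree at most 4}
\label{se:H}

\begin{step}
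\label{st:greedy}
Scan the red edges of $Y$ by increasing $L_\infty$-length and the blue edges by
increasing $L_1$-length, breaking ties arbitrarily. Make an edge an
\emph{anchor} if neither of its two cones contains an anchor incident to the
apex yet.
\end{step}

Each cone receives at most one anchor. Every other edge $(u,v)$ of $Y$ is
\emph{blocked} at one or both endpoints, where being blocked at $u$ means that
an earlier anchor $(u,v')$ lies in the same cone of $u$. An edge cannot be
blocked at an endpoint at which it is single.

\begin{step}
\label{st:repair}
For every blue non-anchor edge $(u,t)$ that is single at $t$, do the following.
Call $s$ a \emph{parent} of $t$ if $s$ is next to $t$ in its fan of $u$,
$d_1(u,s)<d_1(u,t)$, and $(s,t)$ is not an anchor. If $t$ has exactly one parent
$s$, add the red edge $(s,t)$. If it has two parents $s$ and $s'$, add the
\emph{shortcut} $(s,s')$.
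\end{step}

Let $H$ consist of the anchors and the edges added in Step~\ref{st:repair} (see
Figure~\ref{fi:fan}-(b)).

\begin{lemma}
\label{le:degree}
The graph $H$ is plane and has maximum degree at most 4.
\end{lemma}

\begin{proof}
We charge each edge of $H$ to one cone of each of its endpoints, and show that
no cone is charged twice. An anchor is charged to the two cones containing it.
Consider the edge added for $(u,t)$ in Step~\ref{st:repair}.

If $t$ is an endpoint of this edge, we charge the cone of $t$ containing
$(u,t)$. This cone holds only the blue non-anchor $(u,t)$, so it has no anchor
and it determines the pair $(u,t)$.

At a parent $s$, we charge the cone of $s$ containing the red edge $(s,t)$. By
Lemma~\ref{le:fan}(a) we have $s\to t$, so $(s,t)$ is the first edge of this
cone to be scanned. As it is not an anchor, it is blocked at $t$, and thus it is
not single at $t$. By Lemma~\ref{le:fan}(c), it is single at $s$ and canonical
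only for $u$. So this cone, too, has no anchor and determines the pair $(u,t)$.

Cones of the first kind are blue and cones of the second kind are red. Hence
each cone is charged at most once, and the degree is at most 4.

All edges of $H$ other than shortcuts lie in the plane graph $Y$. Let $(s,s')$
be the shortcut added for $(u,t)$. The function $d_1(u,\cdot)$ is affine on the
cone, and it is smaller at $s$ and $s'$ than at $t$. So $(s,s')$ crosses the ray
from $u$ through $t$ strictly between $u$ and $t$. It therefore runs through the
two faces $ust$ and $us't$ and crosses only $(u,t)$, a blue non-anchor, which is
not in $H$. Each of these faces determines $u$, the common endpoint of its two
blue sides, and $t$, the vertex $L_1$-farthest from $u$. So no other shortcut
enters them.
\end{proof}

\section{Bounding the stretch factor}
\label{se:stretch}

We replace a blocked edge by the anchor that blocks it, followed by a walk along
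the fan.

\begin{observation}
\label{ob:detour}
Let $(u,v)$ be blocked at $u$ by the anchor $(u,v')$. If
$\delta_H(v',v)\le c\,d_1(v',v)$ for some $c\ge1$, then
$\delta_H(u,v)\le(2c+1)\,d_1(u,v)$.
\end{observation}

\begin{proof}
For either color, the scanning order gives $d_\infty(u,v')\le d_1(u,v)$. By
symmetry, let $u$ be the origin, $v=(x,y)$, and $v'=(x',y')$, with $0<x'<x$ and
$0<y<y'$. Then
\[
\delta_H(u,v)\le x'+y'+c(x-x')+c(y'-y)\le cx+(c+1)y'\le(2c+1)\,d_1(u,v).
\qedhere
\]
\end{proof}

\begin{lemma}
\label{le:stretch}
For every edge $(u,v)$ of $Y$, the ratio $\delta_H(u,v)/d_1(u,v)$ is
\begin{enumerate}[(a)]
\item at most 3 if the edge is blue and canonical,
\item at most 7 if it is red, and
\item at most 15 if it is blue.
\end{enumerate}
\end{lemma}

\begin{proof}
Anchors are in $H$, so assume that $(u,v)$ is blocked at $u$ by $(u,v')$. Let
$\pi$ be the path of canonical edges of $u$ from $v'$ to $v$. Its length is
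$d_1(v',v)$.

For part {\em (a)}, Lemma~\ref{le:fan}(c) shows that $(u,v)$ is single at $v$
and that $v$ is first or last in its fan of $u$. Together with
Lemma~\ref{le:fan}(b), this shows that $(u,t)$ is single at $t$ for every node
$t\ne v'$ of $\pi$. Such an edge $(u,t)$ is not an anchor, since the anchor of
its cone at $u$ is $(u,v')$. So Step~\ref{st:repair} was applied to it.
Moreover, it can only have been blocked by $(u,v')$. Since blue edges are
scanned by $L_1$-length, $d_1(u,v')<d_1(u,t)$.

Now let $(s,t)$ be a non-anchor edge of $\pi$, named so that
$d_1(u,s)<d_1(u,t)$. By the above, $t\ne v'$ and $s$ is a parent of $t$. If $s$
is the only parent, then $(s,t)$ is in $H$. If there is a second parent $s'$,
then $t\ne v$, because $v$ has only one neighbor in the fan. So $s,t,s'$ is a
subpath of $\pi$, and we replace it by the shortcut $(s,s')$. The replaced
subpaths share no edge, since each edge has only one endpoint farther from $u$.
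We obtain a path in $H$ from $v'$ to $v$ that visits nodes of the fan in order,
so its length is still $d_1(v',v)$. Observation~\ref{ob:detour} with $c=1$
gives {\em (a)}.

For part {\em (b)}, the edges of $\pi$ are blue and canonical, so by {\em (a)}
the observation applies with $c=3$. For part {\em (c)}, the edges of $\pi$ are
red, so by {\em (b)} it applies with $c=7$.
\end{proof}

\begin{theorem}
\label{th:final}
For every finite set $P$ of points in the plane, $H$ is a plane spanner of $\cE$
with maximum degree at most 4 and stretch factor at most $75\sqrt2<107$.
\end{theorem}

\begin{proof}
Lemma~\ref{le:degree} gives planarity and the degree bound. By
Lemmas~\ref{le:stretch} and~\ref{le:yao}, for all nodes $u$ and $v$,
\[
\delta_H(u,v)\le15\,\delta_Y(u,v)\le75\,d_1(u,v)\le75\sqrt2\,d_2(u,v).
\]
The Euclidean length of a path is at most its $d_1$-length.
\end{proof}

\section{Conclusion}

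Like the spanner of~\cite{BKPX14}, $H$ can be computed in linear time once $Y$
and its fans are known. Step~\ref{st:repair} is local, and Step~\ref{st:greedy}
does not need a global sort. By Lemma~\ref{le:fan}(b), only the shortest of the
middle edges of a cone can become an anchor, so the others can be discarded.
This leaves at most three edges in each cone. It then suffices to scan the edges
in any order that agrees with the prescribed one within each cone, and a
topological sort finds such an order.

We have not tried to optimize the constant, and we do not know whether the true
stretch factor of $H$ is below the bound of 20 achieved in~\cite{KPT16}. To our
knowledge, the main question also remains open: \emph{does every point set have
a plane spanner of maximum degree 3 and constant stretch factor?}

\begin{thebibliography}{BKPX15}
\small

\bibitem[BCC12]{BCC12}
P.~Bose, P.~Carmi, and L.~Chaitman-Yerushalmi.
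On bounded degree plane strong geometric spanners.
{\em J. Discrete Algorithms}, 15:16--31, 2012.

\bibitem[BDD$^+$12]{BDD12}
P.~Bose, M.~Damian, K.~Dou\"ieb, J.~O'Rourke, B.~Seamone, M.~Smid, and S.~Wuhrer.
$\pi/2$-angle Yao graphs are spanners.
{\em Int. J. Comput. Geom. Appl.}, 22(1):61--82, 2012.

\bibitem[BGHP10]{BGHP10}
N.~Bonichon, C.~Gavoille, N.~Hanusse, and L.~Perkovi\'c.
Plane spanners of maximum degree six.
In {\em Proc. ICALP}, 2010.

\bibitem[BGS05]{BGS05}
P.~Bose, J.~Gudmundsson, and M.~Smid.
Constructing plane spanners of bounded degree and low weight.
{\em Algorithmica}, 42:249--264, 2005.

\bibitem[BKPX14]{BKPX14}
N.~Bonichon, I.~Kanj, L.~Perkovi\'c, and G.~Xia.
There are plane spanners of maximum degree 4.
arXiv:1403.5350, 2014.

\bibitem[BKPX15]{BKPX15}
N.~Bonichon, I.~Kanj, L.~Perkovi\'c, and G.~Xia.
There are plane spanners of degree 4 and moderate stretch factor.
{\em Discrete Comput. Geom.}, 53, 2015.

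\bibitem[BS13]{BS13}
P.~Bose and M.~Smid.
On plane geometric spanners: a survey and open problems.
{\em Comput. Geom.}, 46(7):818--830, 2013.

\bibitem[BSX09]{BSX09}
P.~Bose, M.~Smid, and D.~Xu.
Delaunay and diamond triangulations contain spanners of bounded degree.
{\em Int. J. Comput. Geom. Appl.}, 19, 2009.

\bibitem[CC10]{CC10}
P.~Carmi and L.~Chaitman.
Bounded degree planar geometric spanners.
arXiv:1003.4963, 2010.

\bibitem[Che86]{Che86}
L.~P. Chew.
There is a planar graph almost as good as the complete graph.
In {\em Proc. SoCG}, 1986.

\bibitem[DH96]{DH96}
G.~Das and P.~J. Heffernan.
Constructing degree-3 spanners with other sparseness properties.
{\em Int. J. Found. Comput. Sci.}, 7, 1996.

\bibitem[KP08]{KP08}
I.~Kanj and L.~Perkovi\'c.
On geometric spanners of Euclidean and unit disk graphs.
In {\em Proc. STACS}, pages 409--420, 2008.

\bibitem[KPT16]{KPT16}
I.~Kanj, L.~Perkovi\'c, and D.~T\"urko\u{g}lu.
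Degree four plane spanners: simpler and better.
In {\em Proc. SoCG}, 2016. arXiv:1603.03818.

\bibitem[LW04]{LW04}
X.-Y. Li and Y.~Wang.
Efficient construction of low weighted bounded degree planar spanner.
{\em Int. J. Comput. Geom. Appl.}, 14, 2004.

\end{thebibliography}
\end{document}
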